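\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ppar}[1]{\par\addvspace{\medskipamount}\noindent{\bfseries #1.}\enspace\ignorespaces}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\normF}[1]{\lVert #1\rVert_F}

\begin{document}

\title[A short proof of the square-energy Tur\'an theorem]
{A short proof of the positive square-energy strengthening of Tur\'an's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s^+(G)$ be the sum of the squares of the positive adjacency
eigenvalues of a graph $G$ with $n$ vertices and clique number $\omega$.
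We give a short proof of the inequality
\[
  \sqrt{s^+(G)}\le\Bigl(1-\frac1\omega\Bigr)n,
\]
conjectured by Elphick and Wocjan and first proved by Liu, Tang, and
Zhang. The proof uses neither induction nor a random process. We maximize
a vertex-weighted form of the problem and sum the first-order conditions
over a single independent set, which is read off from a maximum clique.
\end{abstract}

\maketitle

\section{Introduction}

In this note $G=(V,E)$ is a finite simple graph with $n\ge1$ vertices and
clique number $\omega$. Its adjacency matrix is $A$, with eigenvalues
$\lambda_1\ge\dots\ge\lambda_n$, and $N(u)$ is the set of neighbors of a
vertex $u$. Vectors and matrices are real and indexed by $V$. We write
$\norm{\cdot}$ and $\normF{\cdot}$ for the Euclidean and Frobenius norms,
$\circ$ for the entrywise product, and $M\succeq0$ when $M$ is positive
semidefinite. The indicator vector of $S\subseteq V$ is $\one_S$, and
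$\one=\one_V$. For a vector $\mu$ we put $\mu(S)=\sum_{u\in S}\mu_u$.

By Tur\'an's theorem~\cite{Turan}, the average degree of $G$ is at most
$(1-1/\omega)n$. Motzkin and Straus~\cite{MS} reproved this by optimizing
over vertex weights, and Wilf~\cite{Wilf} used their result to obtain the
same bound for $\lambda_1$. Elphick and Wocjan~\cite{EW} (see
also~\cite{ELW}) conjectured that the bound even holds for the square root
of the \emph{positive square energy}
\[
  s^+(G)=\sum_{\lambda_i>0}\lambda_i^2 .
\]
Liu, Tang, and Zhang recently confirmed the conjecture.

\begin{theorem}[{\cite[Theorem~1.2]{LTZ}}]\label{thm:main}
Every graph $G$ with $n\ge1$ vertices and clique number $\omega$ satisfies
\[
  \sqrt{s^+(G)}\le\Bigl(1-\frac1\omega\Bigr)n .
\]
\end{theorem}

Their proof studies the random partition of $V$ produced by the Caro--Wei
greedy process. Its core is a bound on the reciprocals of the pivot and
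separation probabilities of that process. This bound is proved by
induction over all neighborhoods, using two recurrences, an auxiliary
matrix, and an inequality for reciprocal row sums. Jayarajan, Kannan,
Pragada, and Roy~\cite{JKPR} later proved a vertex-localized extension of
Theorem~\ref{thm:main}, taking the same bound as an input. We know of no
earlier proof that avoids it.

Here we prove Theorem~\ref{thm:main} from scratch by one double count, two
derivatives, and the inequality $2pq\le p^2+q^2$. As a byproduct we recover
the extremal graphs, first determined by Jayarajan et al.\ (see
\cite[Theorem~1.1]{JKPR}).

\begin{proposition}\label{prop:equality}
If $G$ has an edge, then equality holds in Theorem~\ref{thm:main} exactly
when $G$ is complete $\omega$-partite with parts of equal size.
\end{proposition}

We do not reprove the random-partition theorem \cite[Theorem~1.3]{LTZ},
which our argument bypasses, or the localized bound of~\cite{JKPR}.

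\subsection{Overview of the proof}
There are three ingredients, which we describe starting from the spectral
end.

\ppar{A relaxation with vertex weights}
Following \cite{LTZsq,LTZ}, we pass to the positive part $A^+$ of $A$ and
use the fact that $A^+\circ A^+\succeq0$. Theorem~\ref{thm:main} is then
the case $X=A^+$, $x=\one$ of the next inequality.

\begin{lemma}\label{lem:weighted}
If $X$ is a symmetric matrix with $X\circ X\succeq0$, then for every
vector $x$,
\begin{equation}\label{eq:weighted}
  F(x,X):=\sum_{u,v\in V}A_{uv}X_{uv}x_ux_v
  \le\Bigl(1-\frac1\omega\Bigr)\norm{x}^2\normF{X}.
\end{equation}
\end{lemma}

For $X=xx^\top$ this is the Motzkin--Straus inequality. For $x=\one$ it is
the inequality for doubly nonnegative matrices in \cite[Lemma~1.4]{LTZ}.
Blowing up vertices shows that the weights add no real generality. Their
purpose is to give us a second variable to optimize.

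\ppar{Balance at a maximizer}
In the spirit of Motzkin and Straus, we maximize $F$ over $x$ and $X$
together, subject to $\norm{x}=\normF{X}=1$. Rescaling $x_u$ has the same
effect on $F$ as rescaling row and column $u$ of $X$. At a maximizer the
two variables therefore give $u$ the same weight:
\[
  \mu_u:=x_u^2=\sum_{v\in V}X_{uv}^2 .
\]
Moreover, row $u$ of the sum in \eqref{eq:weighted} contributes exactly
the fraction $\mu_u$ of the total. Hence it is enough to estimate the rows
in \emph{one} set of positive weight, and we are free to choose that set.

\ppar{The independent-set estimate}
We choose an independent set whose vertices have small weighted degree
relative to the weight of the set.

\begin{lemma}\label{lem:set}
Let $\mu$ be a nonnegative vector with $\mu(V)=1$. Then $G$ has an
independent set $S$ with $\mu(S)>0$ such that
\begin{equation}\label{eq:set}
  \mu(N(u))\le 1-\frac2\omega+\mu(S)\qquad\text{for all }u\in S.
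\end{equation}
\end{lemma}

Read in the complement of $G$, this is a weighted version of a theorem of
Henning, L\"owenstein, Southey, and Yeo~\cite{HLSY}. Their theorem refines
Fajtlowicz's bound $\alpha\ge 2n/(\Delta+\omega+1)$ on the independence
number of a graph with maximum degree $\Delta$~\cite{Faj}. The exchange
argument that proves the lemma belongs to this line of work, and we claim
no novelty for it.

To finish, we bound each term of $F$ by the average of $X_{uv}^2$ and
$\mu_u\mu_v$ and sum over the edges leaving $S$. Per unit weight of $S$,
the first sum is at most $1-\mu(S)$ by positive semidefiniteness, and the
second is at most $1-2/\omega+\mu(S)$ by \eqref{eq:set}. The unknown
$\mu(S)$ cancels, and the average is $1-1/\omega$.

\subsection{Organization}
Lemma~\ref{lem:set} is proved in Section~\ref{sec:set}. In
Section~\ref{sec:spectral} we deduce Lemma~\ref{lem:weighted} and
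Theorem~\ref{thm:main}, and then read off Proposition~\ref{prop:equality}.

\section{Proof of the independent-set estimate}\label{sec:set}

\begin{proof}[Proof of Lemma~\ref{lem:set}]
Deleting the vertices of weight zero changes the weight of no set and does
not increase $\omega$, so we may assume that all weights are positive.

Among the cliques of size $\omega$, choose $K$ to maximize
$\sum_{v\in K}\mu(N(v))$. For $v\in K$, let $S_v$ be the set of vertices
adjacent to every vertex of $K\setminus\{v\}$. Then $v\in S_v$, so
$\mu(S_v)>0$. The set $S_v$ is independent, because an edge inside it would
extend $K\setminus\{v\}$ to a clique of size $\omega+1$. Replacing $v$ by
any $u\in S_v$ gives a clique of size $\omega$, so by the choice of $K$,
\begin{equation}\label{eq:swap}
  \mu(N(u))\le\mu(N(v))\qquad\text{for all }u\in S_v.
\end{equation}

Every vertex has at most $\omega-1$ neighbors in $K$, and a vertex with
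exactly $\omega-1$ lies in some $S_v$. Therefore
\begin{equation}\label{eq:count}
  \sum_{v\in K}\mu(N(v))
  =\sum_{w\in V}\mu_w\,|N(w)\cap K|
  \le\omega-2+\sum_{v\in K}\mu(S_v).
\end{equation}
Thus some $v\in K$ has $\mu(N(v))-\mu(S_v)\le 1-2/\omega$. By
\eqref{eq:swap}, the set $S=S_v$ satisfies \eqref{eq:set}.
\end{proof}

\section{From the independent-set estimate to the spectral bound}
\label{sec:spectral}

\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
Let $\mathcal C$ be the set of symmetric matrices $X$ with
$X\circ X\succeq0$. The pairs $(x,X)$ with $X\in\mathcal C$ and
$\norm{x}=\normF{X}=1$ form a nonempty compact set. Let $(x,X)$ maximize
$F$ on this set, and put $\theta=F(x,X)$. By homogeneity,
\begin{equation}\label{eq:homog}
  F(y,Y)\le\theta\,\norm{y}^2\normF{Y}
  \qquad\text{for all }y\in\mathbb R^V,\ Y\in\mathcal C.
\end{equation}
We must show that $\theta\le1-1/\omega$, and may assume that $\theta>0$.
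Set
\[
  M=X\circ X,\qquad \mu_u=x_u^2,\qquad
  f_u=\sum_{v\in N(u)}X_{uv}x_ux_v .
\]

Fix $u\in V$, and let $D_t$ be the identity matrix with its $(u,u)$ entry
replaced by $t$. Then $D_tXD_t\in\mathcal C$, since its entrywise square is
$D_t^2MD_t^2$. As $A_{uu}=0$, we have
\begin{gather*}
  F(D_tx,X)=F(x,D_tXD_t)=\theta+2(t-1)f_u,\\
  \norm{D_tx}^2=1+(t^2-1)\mu_u,\\
  \normF{D_tXD_t}^2=1+2(t^2-1)\sum_{v\ne u}M_{uv}+(t^4-1)M_{uu}.
\end{gather*}
Along each of the curves $(D_tx,X)$ and $(x,D_tXD_t)$, inequality
\eqref{eq:homog} holds for all real $t$ and is an equality at $t=1$. Its
two sides therefore have the same derivative at $t=1$. The first curve
gives $f_u=\theta\mu_u$, and the second gives $f_u=\theta\sum_vM_{uv}$.
Hence
\begin{equation}\label{eq:balance}
  f=\theta\mu\qquad\text{and}\qquad M\one=\mu .
\end{equation}

Take $S$ from Lemma~\ref{lem:set}, and put $a=\mu(S)>0$ and
$z=\one_S-a\one$. By \eqref{eq:balance} we have $\one_S^\top M\one=a$ and
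$\one^\top M\one=1$, so $z^\top Mz=\one_S^\top M\one_S-a^2$. Since
$M\succeq0$,
\begin{equation}\label{eq:cut}
  \sum_{u\in S}\sum_{v\notin S}M_{uv}
  =a-\one_S^\top M\one_S
  =a-a^2-z^\top Mz
  \le a(1-a).
\end{equation}
Now $2X_{uv}x_ux_v\le M_{uv}+\mu_u\mu_v$, and $N(u)\subseteq V\setminus S$
for $u\in S$. So \eqref{eq:balance}, \eqref{eq:cut}, and \eqref{eq:set}
give
\begin{equation}\label{eq:final}
\begin{aligned}
  2\theta a=2\sum_{u\in S}f_u
  &\le\sum_{u\in S}\sum_{v\in N(u)}M_{uv}
     +\sum_{u\in S}\mu_u\,\mu(N(u))\\
  &\le a(1-a)+a\Bigl(1-\frac2\omega+a\Bigr)
   =2a\Bigl(1-\frac1\omega\Bigr).
\end{aligned}
\end{equation}
Dividing by $2a$, we get $\theta\le1-1/\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w_1,\dots,w_n$ be orthonormal eigenvectors of $A$ for
$\lambda_1,\dots,\lambda_n$, and let
$A^+=\sum_{\lambda_i>0}\lambda_iw_iw_i^\top$. As in Schur's product
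theorem,
\[
  A^+\circ A^+
  =\sum_{\lambda_i,\lambda_j>0}\lambda_i\lambda_j\,
   (w_i\circ w_j)(w_i\circ w_j)^\top\succeq0 .
\]
Also $F(\one,A^+)=\operatorname{tr}(AA^+)=s^+(G)=\normF{A^+}^2$. Hence
Lemma~\ref{lem:weighted} gives
\[
  s^+(G)\le\Bigl(1-\frac1\omega\Bigr)n\sqrt{s^+(G)},
\]
and the theorem follows.
\end{proof}

We note that \eqref{eq:cut} compares the Frobenius norms of the blocks of
$X$. Comparisons of this kind were first applied to square energies by Ando
and Lin~\cite{AL}, whose blocks are the classes of a proper coloring. The
identities \eqref{eq:balance} are what allow one independent set to take
the place of a whole partition.

It remains to identify the extremal graphs.

\begin{proof}[Proof of Proposition~\ref{prop:equality}]
A complete $\omega$-partite graph with equal parts is regular of degree
$(1-1/\omega)n$. This degree is an eigenvalue, so the graph attains the
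bound.

Conversely, suppose that $G$ attains it. Then $x=\one/\sqrt n$ and
$X=A^+/\normF{A^+}$ form a maximizer in the proof of
Lemma~\ref{lem:weighted}, with $\theta=1-1/\omega$ and $\mu=\one/n$. Let
$S$ be any nonempty independent set satisfying \eqref{eq:set}. Equality
holds throughout \eqref{eq:final}, which forces the following:
\begin{enumerate}
\item[(i)] \eqref{eq:set} is an equality for every $u\in S$;
\item[(ii)] $M_{uv}=A_{uv}/n^2$ whenever $u\in S$ and $v\notin S$;
\item[(iii)] $z^\top Mz=0$, and hence $Mz=0$.
\end{enumerate}
For $v\notin S$, (ii) and (iii) give $0=n^2(Mz)_v=|N(v)\cap S|-|S|$. So $S$
is completely joined to $V\setminus S$, and (i) then gives $|S|=n/\omega$.

Now take $K$ and the sets $S_v$ from Section~\ref{sec:set}. By
\eqref{eq:swap} and (i), none of the numbers $\mu(N(v))-\mu(S_v)$ with
$v\in K$ is less than $1-2/\omega$. By \eqref{eq:count} they all equal
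$1-2/\omega$, so the previous paragraph applies to every $S_v$. These
$\omega$ sets are disjoint, since a vertex in two of them would be adjacent
to all of $K$. Thus they partition $V$ into independent sets of size
$n/\omega$, any two of which are completely joined.
\end{proof}

\section*{Acknowledgments and AI disclosure}
Theorem~\ref{thm:main} and its reduction to a matrix inequality are due to
Liu, Tang, and Zhang. The contribution of this note is the proof of that
inequality. The argument was found and written by an AI system, and it has
not been checked in a proof assistant.

\end{document}
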